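\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm,a4,times}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\cR{{\mathcal R}}
\def\dx{\,{\mathrm d}x}
\def\loc{{\rm loc}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title{The optimal Sobolev regularity of the coefficients in\\ non autonomous problems with nearly linear growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the scalar local minimizers of
\[
\mathcal F(u,\Omega)=\int_\Omega F(x,Du)\dx,\qquad \Omega\subset\R^n,\quad n\ge2,
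\]
with $F$ of nearly linear growth, are locally Lipschitz continuous as soon as the derivatives of the coefficients belong to the Lorentz space $L^{n,1}$. No weaker rearrangement invariant condition is sufficient. In the scale $L^n\log^{\alpha n}L$ the exact range is therefore $\alpha>1-\frac1n$, while the known one was $\alpha>4$ ($\alpha>\frac92$ in the plane). We need neither a radial structure nor an upper bound on $F_{\xi\xi}$, and the threshold is the same for $L\log L$ growth and for all iterated logarithms.
\end{abstract}

\section{Introduction}

{\it Are the solutions of regular problems in the calculus of variations always necessarily analytic?}

\vspace{4mm}

This is the heading of the 19th of Hilbert's problems \cite{H}. The methods by which De Giorgi \cite{DG} completed its solution have grown into a regularity theory for integrals of the type
\begin{equation}\label{functional}
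\mathcal F(u,\Omega)=\int_\Omega F(x,Du)\dx ,
\end{equation}
where $\Omega\subset\R^n$ is open, $n\ge2$ and $u:\Omega\to\R$. An account of the uniformly elliptic case is given in \cite{Giusti}.

Once $F$ depends on $x$, even the boundedness of $Du$ requires some regularity of the coefficients. For equations of $p$-Laplace type Dini continuity is enough \cite{KM}, whereas plain continuity fails already for linear equations \cite{JMV}. Coefficients with derivatives in a Zygmund class close to $L^n$ were treated in \cite{CGHP}. For uniformly elliptic radial integrands, De Filippis and Mingione \cite[Theorem 1.6]{DM21} showed that it suffices to have these derivatives in the Lorentz space $L^{n,1}$ if $n\ge3$, and in $L^2\log^\sigma L$ with $\sigma>2$ if $n=2$. Here
\[
\|h\|_{L^{n,1}(B)}=\int_0^\infty|\{x\in B:|h(x)|>t\}|^{1/n}\,\mathrm dt .
\]
In non uniformly elliptic problems, such as those with the $(p,q)$-growth of Marcellini \cite{M91}, one usually pays for a faster blow up of the ellipticity ratio with better coefficients; see \cite{EMM,DM21,EP2}.

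We are concerned with nearly linear growth, whose model is
\begin{equation}\label{model}
F(x,\xi)=a(x)|\xi|\log(1+|\xi|).
\end{equation}
Its ellipticity ratio blows up like $\log|\xi|$. For the autonomous case, including iterated logarithms, we refer to \cite{FM}, and for H\"older continuous or smoother coefficients to \cite{BDP,DM23,DDH}. The work closest to ours is the recent paper of Eleuteri and Passarelli di Napoli \cite{EP}. They consider radial integrands with $L\log L$ growth such that
\begin{equation}\label{EPass}
\frac{\lambda}{1+|\xi|}\,\mathbb I\le F_{\xi\xi}(x,\xi)\le\Lambda\frac{\log(1+|\xi|)}{|\xi|}\,\mathbb I,
\qquad |F_{\xi x}(x,\xi)|\le h(x)\log(1+|\xi|),
\end{equation}
and obtain a local Lipschitz bound, exponential in the energy, provided
\begin{equation}\label{zygmund}
h^n\log^{\alpha n}(1+h)\in L^1_\loc(\Omega)
\end{equation}
with $\alpha>4$ for $n\ge3$ and $\alpha>\frac92$ for $n=2$.

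Our aim is to find the exact condition on $h$. It turns out to be $h\in L^{n,1}_\loc$ in every dimension, so that here the loss of uniform ellipticity costs nothing in terms of the coefficients.

We describe the growth by a function $g\in C^1([1,\infty))$ with $g(1)=1$ and $g'>0$. Setting $\cR(t)=g(t)/(tg'(t))$, we assume that
\[
\begin{cases}
\cR\ge1\text{ is non decreasing},\qquad t^\mu g'(t)\text{ is non decreasing for some }\mu\ge1,\\
g(t)\to\infty\ \text{ and }\ \cR(t)\to\infty\ \text{ as }t\to\infty .
\end{cases}\tag{G}
\]
Examples are $g_1(t)=1+\log t$, the iterated logarithms $g_{k+1}=1+\log g_k$, and $(1+\beta^{-1}\log t)^\beta$ with $\beta>0$.

Let $F:\Omega\times\R^n\to[0,\infty)$ be a Carath\'eodory function with $F(x,\cdot)\in C^2(\R^n)$, $F(x,0)=0$ and $F_\xi(\cdot,\xi)\in W^{1,1}_\loc(\Omega)$. For constants $\lambda,\Lambda>0$ and a function $h\ge0$, we require that
\begin{gather}
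F(x,\xi)\le\Lambda\big(1+|\xi|\,g(1+|\xi|)\big),\tag{H1}\\
F_{\xi\xi}(x,\xi)\ge\lambda\, g'(1+|\xi|)\,\mathbb I,\tag{H2}\\
|F_{\xi x}(x,\xi)|\le h(x)\,g(1+|\xi|)\tag{H3}
\end{gather}
for every $\xi$ and a.e.\ $x$. All the integrands of \cite{EP} satisfy (H1)--(H3) with $g=g_1$.

\begin{definition}
A function $u\in W^{1,1}_\loc(\Omega)$ with $F(x,Du)\in L^1_\loc(\Omega)$ is a \emph{local minimizer} of \eqref{functional} if $\mathcal F(u,\Omega')\le\mathcal F(u+\varphi,\Omega')$ whenever $\Omega'\Subset\Omega$ is open and $\varphi\in W^{1,1}_0(\Omega')$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
Let $u$ be a local minimizer of \eqref{functional} under {\rm(G)} and {\rm(H1)--(H3)}, with $h\in L^{n,1}_\loc(\Omega)$. Then $u\in W^{1,\infty}_\loc(\Omega)$. For every ball $B_R\Subset\Omega$ and every $\varepsilon\in(0,1]$,
\begin{equation}\label{estimate}
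g\big(1+\|Du\|_{L^\infty(B_{R/2})}\big)\le
\exp\big(\varepsilon+C\|h\|_{L^{n,1}(B_R)}\big)\,g\big(C\varepsilon^{-3}m\big),
\end{equation}
where $m=1+\frac1{|B_R|}\int_{B_R}|Du|\dx$ and $C=C(n,\lambda,\Lambda,g)$. If moreover $F_{\xi\xi}$ is bounded on $\Omega\times\{|\xi|\le K\}$ for every $K$, then $u\in C^1(\Omega)$.
\end{theorem}

For $g=g_1$, the choice $\varepsilon=1/\log(em)$ gives
\[
\|Du\|_{L^\infty(B_{R/2})}\le\big(Cm\log^3(em)\big)^{\vartheta},
\qquad \vartheta=\exp\big(C\|h\|_{L^{n,1}(B_R)}\big).
\]
This bound is polynomial, and $\vartheta\to1$ as $R\to0$.

The assumption on $h$ cannot be weakened, not even for \eqref{model}.

\begin{theorem}\label{sharp}
Let $\phi\in C^2([0,\infty))$ be convex, with $\phi(0)=\phi'(0)=0$, and with $\phi'(t)>0$ and $\phi(2t)\le C\phi(t)$ for $t>0$. Let $H:(0,1]\to[0,\infty)$ be non increasing, with $\int_0^1H(r)\,\mathrm dr=\infty$. Then there is $a\in C(\overline{B_1})\cap W^{1,1}(B_1)$ with
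\[
\tfrac12\le a\le\tfrac32,\qquad |Da(x)|\le H(|x|),
\]
such that $\int_{B_1}a(x)\phi(|Du|)\dx$ has a local minimizer whose gradient is essentially unbounded near the origin.
\end{theorem}

One may take $\phi(t)=t\log(1+t)$. For any $g$ as in (G) one may also take $\phi'(t)=g(1+t)-1$, and then (H1)--(H3) hold with $h=H(|x|)$. If $H(|x|)$ is the radially decreasing rearrangement of $h_0\in L^1(B_1)$, then $\int_0^1H=|B_1|^{-1/n}\|h_0\|_{L^{n,1}(B_1)}$. Hence Theorem \ref{main} fails for every rearrangement invariant space which is not locally contained in $L^{n,1}$. In the Zygmund scale we obtain:

\begin{corollary}\label{cor}
Under \eqref{EPass} and \eqref{zygmund} with $\alpha>1-\frac1n$, every local minimizer is of class $C^1$, whether or not $F$ is radial. For $\alpha=1-\frac1n$, local minimizers of the model \eqref{model} need not be locally Lipschitz.
\end{corollary}

Let us comment on the proof, which is scalar in nature and does not extend as it stands to systems. Unlike \cite{EP}, we do not differentiate the Euler--Lagrange equation. We follow the largest slope $M$ of $u$ at scale $r$ when $r$ is halved. If $\omega$ measures the oscillation of the coefficients at that scale, then $M$ grows by a factor $1+C\cR(M)\omega$, so that $g(M)$ grows only by a factor $e^{C\omega}$. These factors have a finite product when $h\in L^{n,1}$. The scales at which this perturbative bound is not available are few enough to be crossed with the trivial factor $2$.

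It is essential to lose no further power of $\cR(M)$, and so we need estimates whose constants depend only on the lower ellipticity bound. To get them, we regard the step of a finite difference as a new variable. This device goes back to Brandt \cite{Br} and to Kruzhkov, and is related to the method of Ishii and Lions \cite{IL}. We use it in an integral form, together with Stampacchia's truncations \cite{St}.

\section{Preliminaries and notations}

We write $B_r(x)$ for open balls, $Q_T=(-T,T)^n$ and $v_z=v(\cdot+z)$. The letter $C$ stands for constants depending at most on $n,\lambda,\Lambda,g$, unless otherwise stated. Throughout the paper
\[
p=12n,\qquad r_j=2^{-j},\qquad G(t)=t\,g(1+t).
\]

\subsection{Some consequences of the assumptions}

For $s,t\ge1$ we have
\begin{equation}\label{glog}
\log\frac{g(st)}{g(t)}=\int_0^{\log s}\frac{\mathrm d\sigma}{\cR(te^\sigma)} .
\end{equation}
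By (G), this quantity is concave in $\log s$ and non increasing in $t$, and
\begin{equation}\label{gprop}
g(st)\le s^{1/\cR(t)}g(t)\le s\,g(t),\qquad g(st)\le g(s)g(t),\qquad g(s)\le Cs^{1/n}.
\end{equation}
In particular $g'=g/(t\cR)$ is non increasing.

Since $F\ge0=F(x,0)$, we have $F_\xi(x,0)=0$. Convexity with (H1), and integration of (H2), give
\begin{equation}\label{Fprop}
|F_\xi(x,\xi)|\le Cg(1+|\xi|),\qquad
F_\xi(x,\xi)\cdot\xi\ge\lambda|\xi|\big(g(1+|\xi|)-1\big)\ge\tfrac\lambda2G(|\xi|)-C .
\end{equation}
Hence $1+F$ is comparable to $1+G(|\xi|)$. By dominated convergence, a local minimizer satisfies
\begin{equation}\label{EL}
\int_\Omega F_\xi(x,Du)\cdot D\varphi\dx=0
\end{equation}
for every compactly supported $\varphi\in W^{1,1}(\Omega)$ with $G(|D\varphi|)\in L^1(\Omega)$.

The next lemma is De Giorgi's classical bound, in the form that we need.

\begin{lemma}\label{bounded}
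With the notation of Theorem \ref{main}, $\operatorname{ess\,osc}_{B_{R/2}}u\le CRm$.
\end{lemma}

\begin{proof}
We may assume that $R=1$ and that $u$ has zero mean on $B_1$. Put $U=u/m$ and $q=1+\frac1n<\frac n{n-1}$. For $s,t\ge0$ and $\eta,\sigma\in(0,1]$,
\[
\eta s\,g(1+t)\le\sigma\eta^2G(t)+\sigma^{-1}G(s).
\]
This is clear if $s\le\sigma\eta t$, and otherwise it follows from \eqref{gprop}. Also by \eqref{gprop}, $t-1\le G(mt)/(mg(m))\le C(1+t^q)$. We test \eqref{EL} with $\eta^2(u-mk)_+$, where $\eta$ is a cut-off function. These two inequalities and \eqref{Fprop} yield
\[
\int_{\{U>k\}}\eta^2|DU|\dx\le C\int_{\{U>k\}\cap\operatorname{supp}\eta}\big(1+|D\eta|^q(U-k)^q\big)\dx .
\]
Let $K\ge1$, $k_i=K(1-2^{-i})$, $\rho_i=\frac12(1+2^{-i})$ and $Y_i=\int_{B_{\rho_i}}(U-k_i)_+^q\dx$. Then $|\{U>k_{i+1}\}\cap B_{\rho_i}|\le(2^{i+1}/K)^qY_i$. For the usual cut-off between $B_{\rho_{i+1}}$ and $B_{\rho_i}$ we get $\int|D(\eta^2(U-k_{i+1})_+)|\dx\le C2^{iq}Y_i$. Since $1-q\frac{n-1}n=\frac1{n^2}$, the Sobolev and H\"older inequalities give
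\[
Y_{i+1}\le C^{i+1}K^{-q/n^2}Y_i^{q+1/n^2}.
\]
By the Sobolev--Poincar\'e inequality $Y_0\le C$. Therefore $Y_i\to0$ if $K$ is a large enough constant, that is, $U\le K$ on $B_{1/2}$. The lower bound is symmetric.
\end{proof}

\subsection{Coefficients with derivatives in a Lorentz space}

For $0\le h\in L^{n,1}(\R^n)$ and $i,j\ge0$ we set
\begin{gather*}
h_i(x)=\frac{r_i}{|B_{2r_i}|}\int_{B_{2r_i}(x)}h\,\mathrm dy,\\
\omega_i=\|h_i\|_{L^\infty}+r_i^{-n/p}\|h_i\|_{L^p},\qquad
\bar\omega_j=\sum_{i\ge j}2^{-(i-j)/24}\omega_i .
\end{gather*}
The following lemma is a form of the known embedding of $W^1L^{n,1}$ into the Besov space $B^{n/p}_{p,1}$.

\begin{lemma}\label{lorentz}
We have $\sum_j\bar\omega_j\le C\|h\|_{L^{n,1}}$. Moreover, if {\rm(H3)} holds in a ball $B$, there is a null set outside which
\begin{equation}\label{pointwise}
|F_\xi(x,\xi)-F_\xi(y,\xi)|\le Cg(1+|\xi|)\sum_{i\ge j}\big(h_i(x)+h_i(y)\big)
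\end{equation}
for all $\xi$, whenever $|x-y|\le r_j$ and $B_{2r_j}(x)\subset B$.
\end{lemma}

\begin{proof}
It suffices to bound $\sum_i\omega_i$. Writing $h=\int_0^\infty\chi_{\{h>t\}}\,\mathrm dt$ and using Minkowski's inequality, we reduce to $h=\chi_E$ with $|E|=s^n$. Then $\|h_i\|_{L^\infty}\le Cr_i\min\{1,(s/r_i)^n\}$ and $\|h_i\|_{L^1}=r_is^n$. By interpolation,
\[
\omega_i\le Cr_i\min\{(s/r_i)^{n/p},(s/r_i)^n\}.
\]
As $n/p<1<n$, the sum of these numbers is at most $Cs$.

Now fix $\xi\in\mathbb Q^n$ and let $x,y$ be Lebesgue points of $F_\xi(\cdot,\xi)$. We compare the averages of this function on the balls $B_{2r_i}(x)$, $i\ge j$, on the balls $B_{2r_i}(y)$, $i>j$, and on $B_{r_j}(y)\subset B_{2r_j}(x)$. Poincar\'e's inequality gives \eqref{pointwise}, which extends to all $\xi$ by continuity.
\end{proof}

\subsection{A truncation lemma}

In this variant of Stampacchia's lemma \cite{St}, the constant does not depend on the size of the domain. By a \emph{torus} we always mean a product of circles of length at least $1$.

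\begin{lemma}\label{stamp}
Let $X$ be $\R^d$ or a torus of dimension $d$, where $d\in\{n,n+1\}$. For $0\le w\in W^{1,1}(X)$ put $w_k=(w-k)_+$ and $E_k=\{w>k\}$.
\begin{itemize}
\item[\rm(i)] If $\int_X(|Dw_k|+w_k)\le N(|E_k|^{1-1/p}+|E_k|^{1-2/p})$ for all $k>0$, then $w\le C(n)N$.
\item[\rm(ii)] If $\int_X(|Dw_k|^2+w_k^2)\le\int_{E_k}f^2$ for all $k>0$, then $w\le C(n)\|f\|_{L^p(X)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (ii) follows from (i) and H\"older's inequality. For (i), let $N>0$ and $I(k)=\int_Xw_k$, so that $-I'(k)=|E_k|$ for a.e.\ $k$. If $|E_k|\ge1$, then $I(k)\le2N|E_k|^{1-1/p}$. If $|E_k|\le1$, we use the Sobolev inequality, whose constant is uniform because $X$ can be divided into boxes with sides in $[1,2]$. Since $\frac1d\ge\frac3p$, it gives
\[
I(k)\le C|E_k|^{1/d}\int_X(|Dw_k|+w_k)\le CN|E_k|^{1+1/p}.
\]
In both cases $J=I/(CN)$ satisfies $J\le\min\{|E_k|^{1-1/p},|E_k|^{1+1/p}\}$, that is
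\[
-CNJ'\ge\max\big\{J^{\frac p{p-1}},J^{\frac p{p+1}}\big\}.
\]
The reciprocal of the right hand side is integrable in $J$ over $(0,\infty)$. Hence $J$ vanishes for $k\ge C(n)N$.
\end{proof}

\section{A Lipschitz result for a periodic problem}

Let $\T$ be a torus of dimension $n$. Our first lemma shows that an energy inequality for finite differences also controls their dependence on the step.

\begin{lemma}\label{extra}
Let $v,\psi$ be Lipschitz functions on $\T$, and let $|e|=1$, $0<\rho\le1$, $\ell\in\R$, $\gamma\ge0$. On $\T\times[0,\rho]$ define
\begin{equation}\label{W}
W(x,\tau)=v(x+\tau e)-v(x)-\psi(x)-\ell\tau-\gamma\tau(\rho-\tau),\qquad w_k=(W-k)_+ .
\end{equation}
Assume that $W\le0$ for $\tau\in\{0,\rho\}$ and that, for all $\tau\in(0,\rho)$ and $k>0$,
\begin{equation}\label{slice}
\int_\T|D_xw_k|^2\dx\le\int_{\{W(\cdot,\tau)>k\}}f(x,\tau)^2\dx+2\gamma\int_\T w_k\dx .
\end{equation}
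Then $W\le C(n)\rho^{1-n/p}\sup_\tau\|f(\cdot,\tau)\|_{L^p(\T)}$.
\end{lemma}

\begin{proof}
The operator $\partial_\tau-\partial_e$ annihilates $v(x+\tau e)$. Thus $(\partial_\tau-\partial_e)W-2\gamma\tau$ does not depend on $\tau$. As $w_k$ vanishes for $\tau\in\{0,\rho\}$, an integration by parts in $\tau$ gives
\[
\iint\partial_\tau w_k\,(\partial_\tau-\partial_e)w_k
=\iint\partial_\tau w_k\,(\partial_\tau-\partial_e)W=-2\gamma\iint w_k .
\]
By Young's inequality and \eqref{slice},
\[
\iint|\partial_\tau w_k|^2+4\gamma\iint w_k\le\iint|D_xw_k|^2\le\iint_{\{W>k\}}f^2+2\gamma\iint w_k .
\]
We reabsorb the last term and use $\iint w_k^2\le\rho^2\iint|\partial_\tau w_k|^2$, obtaining
\[
\iint\big(|D_{x,\tau}w_k|^2+\rho^{-2}w_k^2\big)\le4\iint_{\{W>k\}}f^2 .
\]
The function $\rho^{-1}W_+(\rho x,\rho\tau)$, extended periodically in $\tau$, is defined on a torus of dimension $n+1$. Lemma \ref{stamp}(ii) gives $W\le C\rho^{1-(n+1)/p}\|f\|_{L^p(\T\times(0,\rho))}$, and the claim follows.
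\end{proof}

From now on $\kappa=\frac18$.

\begin{lemma}\label{aux}
Let $\bar\Phi(x,\xi)$ and $\bar A=\bar\Phi_\xi$ be continuous on $\T\times\{|\xi|\le3\}$, and set $f_z(x)=\max_{|\xi|\le3}|\bar A(x+z,\xi)-\bar A(x,\xi)|$. Let $U\in L^\infty(\T)$. Assume that, for $|\xi|,|\zeta|\le3$ and $|z|\le1$,
\begin{gather*}
(\bar A(x,\xi)-\bar A(x,\zeta))\cdot(\xi-\zeta)\ge|\xi-\zeta|^2,\\
\|f_z\|_{L^p(\T)}\le\delta|z|,\qquad\|U_z-U\|_{L^\infty(\T)}\le1 .
\end{gather*}
If $\delta\le\delta_0(n)$, there is $v$ with $\|Dv\|_{L^\infty(\T)}\le2$ such that
\begin{equation}\label{veq}
\int_\T\big(\bar A(x,Dv)\cdot D\varphi+\kappa(v-U)\varphi\big)\dx=0\qquad\text{for all }\varphi\in W^{1,1}(\T).
\end{equation}
\end{lemma}

\begin{proof}
By the Ascoli--Arzel\`a theorem and convexity, $\int_\T(\bar\Phi(x,Dv)+\frac\kappa2(v-U)^2)\dx$ has a minimizer $v$ in the class $\mathcal K$ of $3$-Lipschitz functions. It satisfies
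\[
\int_\T\big(\bar A(x,Dv)\cdot D(\varphi-v)+\kappa(v-U)(\varphi-v)\big)\dx\ge0\qquad\text{for all }\varphi\in\mathcal K.
\]
It is enough to prove that $|Dv|\le2$. Indeed, \eqref{veq} then holds for Lipschitz $\varphi$, and in general by density.

Let $|z|\le1$, $c\in\R$ and $w=(v_z-v-c)_+$. Both $v+w=\max\{v,v_z-c\}$ and $v_z-w=\min\{v_z,v+c\}$ belong to $\mathcal K$. We use them in the variational inequality and in its translate, respectively. With $q_z=(v_z-v)-(U_z-U)$, the sum of the two inequalities reads
\[
\int_\T\big((\bar A(x+z,Dv_z)-\bar A(x,Dv))\cdot Dw+\kappa q_zw\big)\dx\le0 .
\]
The first term of the integrand is at least $|Dw|^2-f_z|Dw|$. Therefore
\begin{equation}\label{transl}
\int_\T\big(|Dw|^2+2\kappa q_zw\big)\dx\le\int_{\{w>0\}}f_z^2\dx .
\end{equation}

Fix a unit vector $e$ and let $\ell(\rho)=\rho^{-1}\max_\T(v_{\rho e}-v)$. If $z=e$ and $c\ge1$, then $q_z\ge w$ on $\{w>0\}$. So Lemma \ref{stamp}(ii) gives $\ell(1)\le1+C\delta$.

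In general $|q_z|\le4$. Hence \eqref{transl} allows us to apply Lemma \ref{extra} with $\psi=0$, $\ell=\ell(\rho)$, $\gamma=4\kappa=\frac12$ and $f(\cdot,\tau)=f_{\tau e}$. We get $W\le C\delta\rho^{2-n/p}$, which for $\tau=\rho/2$ means
\[
\ell(\rho/2)\le\ell(\rho)+\tfrac14\rho+C\delta\rho^{1-n/p}.
\]
Summing over dyadic $\rho$, we find $\ell(r_j)\le\frac32+C\delta\le2$ for every $j$, if $\delta_0$ is small. Since $e$ is arbitrary, $|Dv|\le2$.
\end{proof}

\section{An oscillation inequality}

In this section we pass from scale $1$ to scale $\frac12$ for a normalized equation. Let $\Gamma$ be an increasing concave bijection of $[0,\infty)$ such that
\begin{equation}\label{Gamma}
2^{-\mu}\min\{t,1\}\le\Gamma(t)\le t .
\end{equation}
Its inverse $\Psi$ is convex and $\Psi(s)\ge s$. Let $T\ge8$, $L\ge1$, and let $\beta\ge0$ be measurable on $Q_T$. Let $\Phi$ be a Carath\'eodory function on $Q_T\times\R^n$, of class $C^1$ in $\xi$, with $\Phi(x,0)=0$. We assume that, for $x,y\in Q_T$ outside a null set, $A=\Phi_\xi$ satisfies
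\begin{gather}
|A(x,\xi)|\le L(1+|\xi|),\label{A1}\\
(A(x,\xi)-A(x,\zeta))\cdot(\xi-\zeta)\ge
\begin{cases}|\xi-\zeta|\,\Gamma(|\xi-\zeta|)&\text{if }|\zeta|\le3,\\ |\xi-\zeta|^2&\text{if }|\xi|,|\zeta|\le3,\end{cases}\label{A2}\\
|A(x,\xi)-A(y,\xi)|\le\beta(x)+\beta(y)\qquad\text{if }|\xi|\le3,\ |x-y|\le1 .\label{A3}
\end{gather}
By a \emph{solution} we mean a bounded $u\in W^{1,1}(Q_T)$ such that $|A(x,Du)|(1+|Du|)\in L^1(Q_T)$ and $\int A(x,Du)\cdot D\varphi\dx=0$ for all compactly supported $\varphi\in W^{1,1}(Q_T)$ with $|D\varphi|/(1+|Du|)$ bounded. Inequalities involving $u(x)-u(y)$ are understood for $x,y$ outside a null set.

\begin{proposition}\label{step}
Let $u$ be a solution such that $|u(x)-u(y)|\le1$ for $x,y\in Q_T$ with $|x-y|\le1$. Set
\[
\delta=\|\Psi(8\beta)\|_{L^p(Q_T)}+LT^{-1/3},\qquad d=T^{5/6}.
\]
Then
\[
|u(x)-u(y)|\le\tfrac12+C(n,\mu)\,\delta\qquad\text{for }x,y\in Q_{T-d}\text{ with }|x-y|\le\tfrac12 .
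\]
\end{proposition}

\begin{proof}
In this proof all constants depend only on $n$ and $\mu$. We may assume that $\delta$ is smaller than any given such constant, since otherwise the conclusion follows from the hypothesis.

\medskip\noindent\emph{Step 1: a Lipschitz comparison function.}
Let $\T=\R^n/(4T\mathbb Z)^n$, and let $\pi:\T\to\overline{Q_T}$ be the folding map given by the reflections across the faces of $Q_T$. It is $1$-Lipschitz and is the identity on $Q_T$. For a standard mollifier $\varrho$ supported in $B_1$ we set
\[
U=u\circ\pi,\qquad\hat\beta=\beta\circ\pi,\qquad
\bar\Phi(x,\xi)=\int_{\R^n}\Phi(\pi(y),\xi)\varrho(x-y)\,\mathrm dy,\qquad\bar A=\bar\Phi_\xi .
\]
The field $\bar A$ inherits \eqref{A1} and \eqref{A2}. By \eqref{A3} and $\int D\varrho=0$, for $|\xi|\le3$ we have
\begin{gather*}
|D_x\bar A(\cdot,\xi)|\le C\hat\beta+\hat\beta*|D\varrho|\quad\text{a.e.\ on }\T,\\
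|\bar A(\cdot,\xi)-A(\cdot,\xi)|\le b:=\hat\beta+\hat\beta*\varrho\quad\text{a.e.\ on }Q_T .
\end{gather*}
Jensen's inequality gives $2\Psi(4b)\le\Psi(8\hat\beta)+\Psi(8\hat\beta)*\varrho$. Hence, with $f_z$ as in Lemma \ref{aux},
\begin{equation}\label{errors}
\|f_z\|_{L^p(\T)}\le C\delta|z|,\qquad\|\Psi(4b)\|_{L^p(\T)}\le C\delta .
\end{equation}
Lemma \ref{aux} provides a solution $v$ of \eqref{veq} with $|Dv|\le2$.

Testing \eqref{veq} with translates of $\varrho$ shows that $|(v-U)*\varrho|\le CL$. Moreover $v-U$ differs from $(v-U)*\varrho$ by at most $3$. Thus $|v-U|\le C_1L$, where we take $C_1\ge2$. We put $\eta=4C_1L/d$. Then $L\eta\le4C_1\delta^2T^{-1/6}$ and, as $n/p=\frac1{12}$ and $\delta$ is small,
\begin{equation}\label{eta}
\eta^2\le L\eta\le2^{-\mu-2},\qquad\big\|\sqrt{L\eta}\,\big\|_{L^p(\T)}\le C\delta .
\end{equation}

\noindent\emph{Step 2: $v$ is close to $u$.} We claim that
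\begin{equation}\label{close}
|u-v|\le C_2\delta\qquad\text{a.e.\ in }Q_{T-d/2}.
\end{equation}
Let $\psi_1=\eta\dist(\cdot,Q_{T-d/2})$ and $w=(u-v-\psi_1)_+$. By the choice of $\eta$, $w$ has compact support in $Q_T$. For $k>0$ we test the equations of $u$ and $v$ with $w_k=(w-k)_+$ and subtract. With $E_k=\{w>k\}$ and $P=Du-Dv$, we obtain
\[
\int_{E_k}\Big(\big(A(x,Du)-\bar A(x,Dv)\big)\cdot(P-D\psi_1)+\kappa(u-v)w_k\Big)\dx=0 .
\]
We add and subtract $A(x,Dv)\cdot P$. Since $u-v\ge w_k$ on $E_k$, \eqref{A1} and \eqref{A2} give
\[
\int_{E_k}\big(|P|\Gamma(|P|)+\kappa w_k^2\big)\dx\le\int_{E_k}\big(b|P|+L\eta(6+|P|)\big)\dx .
\]
Distinguishing whether or not $4b\le\Gamma(|P|)$, and using \eqref{Gamma} and \eqref{eta}, we have
\[
b|P|\le\tfrac14|P|\Gamma(|P|)+\Psi(4b)^2,\qquad L\eta|P|\le\tfrac14|P|\Gamma(|P|)+L\eta .
\]
After reabsorbing, \eqref{errors} and \eqref{eta} lead to
\begin{align*}
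\int_{E_k}\big(\min\{|P|,|P|^2\}+\eta^2+w_k^2\big)\dx&\le C\int_{E_k}\big(\Psi(4b)^2+L\eta\big)\dx\\
&\le C\delta^2|E_k|^{1-2/p}.
\end{align*}
Now $|Dw_k|\le|P|+\eta$ on $E_k$. Treating the sets $\{|P|\le1\}$ and $\{|P|>1\}$ separately, we deduce from the Cauchy--Schwarz inequality that
\[
\int_{\R^n}(|Dw_k|+w_k)\dx\le C\delta|E_k|^{1-1/p}+C\delta^2|E_k|^{1-2/p}.
\]
Lemma \ref{stamp}(i) gives $w\le C\delta$. The same argument applies to $(v-u-\psi_1)_+$, and \eqref{close} follows.

\medskip\noindent\emph{Step 3: conclusion.}
Fix a unit vector $e$ and define $W$ and $w_k$ by \eqref{W}, with
\[
\rho=1,\qquad\psi=\eta\dist_\T(\cdot,Q_{T-d}),\qquad\ell=1+2C_2\delta,\qquad\gamma=C_2\delta .
\]
If $W(x,\tau)>0$, then $\psi(x)<2$, so that $\dist_\T(x,Q_{T-d})<d/4$. As $d\ge4$, both $x$ and $x+\tau e$ then lie in $Q_{T-d/2}$. Write $z=\tau e$ and $q_z=(v_z-v)-(U_z-U)$. By \eqref{close}, $|q_z|\le2C_2\delta$ a.e.\ on $\{W(\cdot,\tau)>0\}$. For $\tau=1$ this gives $v_e-v\le\ell$ a.e.\ on that open set, which is therefore empty. Clearly also $W(\cdot,0)\le0$.

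We test \eqref{veq} and its translate by $z$ with $w_k(\cdot,\tau)$ and subtract. Let now $P=Dv_z-Dv$ and $E=\{W(\cdot,\tau)>k\}$. Since $D_xw_k=P-D\psi$ on $E$ and $|\bar A(x,Dv)|\le3L$, we get
\[
\int_E|P|^2\dx\le\int_E\big(f_z|P|+6L\eta\big)\dx+2\kappa C_2\delta\int_\T w_k\dx .
\]
By Young's inequality, $|D_xw_k|^2\le2|P|^2+2L\eta$ and $8\kappa=1$, it follows that
\[
\int_\T|D_xw_k|^2\dx\le\int_E\big(2f_z^2+26L\eta\big)\dx+\gamma\int_\T w_k\dx .
\]
Lemma \ref{extra}, \eqref{errors} and \eqref{eta} yield $W\le C\delta$. In particular $v(x+\tau e)-v(x)\le\tau+C\delta$ for $x\in Q_{T-d}$ and $0\le\tau\le1$. Together with \eqref{close}, this proves the proposition.
\end{proof}

\section{The proof of Theorem \ref{main}}

\subsection{The Lipschitz estimate}

It suffices to bound $Du$ near an arbitrary point $x_0\in B_{R/2}$. We replace $u$ by $s^{-1}u(x_0+sx)$ and $h$ by $sh(x_0+sx)$, where $s=R/(8\sqrt n)$. This changes neither the size of the gradient nor the $L^{n,1}$ norm. We thus work in $B_{4\sqrt n}$, and we set $h=0$ outside this ball. By Lemma \ref{bounded}, $\operatorname{ess\,osc}_{Q_1}u\le Cm$.

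Let $j_0\ge30$, to be chosen, and put $t_j=1-\sum_{i=j_0}^{j-1}r_i^{1/6}\in[\frac12,1]$. We call a pair $(j,M)$ \emph{admissible} if $j\ge j_0$, $M\ge1$ and
\[
|u(x)-u(y)|\le Mr_j\qquad\text{for }x,y\in Q_{t_j}\text{ with }|x-y|\le r_j .
\]
The pair $(j_0,M_0)$ is admissible for $M_0=Cm/r_{j_0}$.

\begin{lemma}\label{iter}
If $(j,M)$ is admissible, there is an admissible pair $(j',M')$ with $j'>j$ and
\[
\log\frac{g(M')}{g(M)}\le C\sum_{i=j}^{j'-1}\big(\bar\omega_i+r_i^{1/3}\big).
\]
\end{lemma}

\begin{proof}
Let $T=t_j/r_j$ and define, for $x\in Q_T$ and $t\ge0$,
\begin{gather*}
\tilde u(x)=\frac{u(r_jx)}{Mr_j},\qquad A(x,\xi)=\frac{4^\mu F_\xi(r_jx,M\xi)}{\lambda Mg'(M)},\\
\Gamma(t)=\cR(M)\Big(\frac{g((1+t)M)}{g(M)}-1\Big).
\end{gather*}
By (G), $\Gamma$ is concave and unbounded, and
\begin{equation}\label{Gprime}
(1+t)^{-\mu}\le\Gamma'(t)=\frac{g'((1+t)M)}{g'(M)}\le1 .
\end{equation}
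This gives \eqref{Gamma}. If $|\xi|\le3+t$, then $1+M|\xi|\le4(1+t)M$, so that (H2) and (G) imply $A_\xi(x,\xi)\ge\Gamma'(t)\,\mathbb I$. Integrating along segments we get \eqref{A2}. By \eqref{gprop}, \eqref{Fprop} and \eqref{pointwise}, conditions \eqref{A1} and \eqref{A3} hold with
\[
L=C_*\cR(M),\qquad8\beta(x)=L\sum_{i\ge j}h_i(r_jx),
\]
where $C_*=C_*(n,\lambda,\Lambda,g)\ge1$. By \eqref{EL}, $\tilde u$ is a solution. We set
\[
\theta=\frac1{24\mu},\qquad S_k=L\sum_{i=j}^{j+k-1}\omega_i,
\]
and distinguish two cases.

\medskip\noindent\emph{Case 1: $S_k>\Gamma(2^{\theta k})$ for some $k\ge1$.}
The pair $(j+k,2^kM)$ is trivially admissible. By the concavity of \eqref{glog} in $\log s$,
\[
\log\frac{g(2^kM)}{g(M)}\le\frac1\theta\log\frac{g(2^{\theta k}M)}{g(M)}
\le\frac{\Gamma(2^{\theta k})}{\theta\cR(M)}\le\frac{C_*}\theta\sum_{i=j}^{j+k-1}\omega_i .
\]
Since $\omega_i\le\bar\omega_i$, this is the claim.

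\medskip\noindent\emph{Case 2: $S_k\le\Gamma(2^{\theta k})$ for every $k\ge1$.}
By \eqref{Gprime}, the function $\Psi=\Gamma^{-1}$ satisfies $\Psi'\le2^\mu2^{k/24}$ on $[0,S_k]$. The sum of the first $k$ terms of the series defining $8\beta$ is at most $S_k$. Adding one term at a time, we obtain
\[
\Psi(8\beta(x))\le CL\sum_{i\ge j}2^{(i-j)/24}h_i(r_jx).
\]
Since $\|h_i(r_j\,\cdot)\|_{L^p}\le2^{-(i-j)/12}\omega_i$, the number $\delta$ of Proposition \ref{step} satisfies
\[
\delta\le C\cR(M)\big(\bar\omega_j+r_j^{1/3}\big).
\]
Moreover $r_j(T-T^{5/6})\ge t_{j+1}$. So Proposition \ref{step} shows that $(j+1,M')$ is admissible for $M'=(1+C\delta)M$. By the first inequality in \eqref{gprop},
\[
\log\frac{g(M')}{g(M)}\le\frac{C\delta}{\cR(M)}\le C\big(\bar\omega_j+r_j^{1/3}\big).\qedhere
\]
\end{proof}

We apply Lemma \ref{iter} repeatedly, starting from $(j_0,M_0)$. The ranges of summation are disjoint. By Lemma \ref{lorentz}, there are admissible pairs $(j,M)$ with $j$ arbitrarily large and $M\le M_\infty$, where
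\[
g(M_\infty)=\exp\big(C\|h\|_{L^{n,1}}+Cr_{j_0}^{1/3}\big)\,g(M_0).
\]
The number $M_\infty$ is finite because $g$ is unbounded. Letting $j\to\infty$ in the difference quotients, we get $|Du|\le M_\infty$ a.e.\ in $Q_{1/2}$. Since \eqref{glog} is non increasing in $t$,
\[
g(1+M_\infty)\le g(2M_\infty)\le\frac{g(M_\infty)}{g(M_0)}\,g(2M_0).
\]
Finally we take the least $j_0\ge30$ such that $Cr_{j_0}^{1/3}\le\varepsilon$. Then $M_0\le C\varepsilon^{-3}m$, and \eqref{estimate} follows.

\subsection{The continuity of the gradient}

What remains is the usual argument for coefficients of Dini mean oscillation, compare \cite{DK}. We work in a ball $B'\Subset\Omega$ on which $|Du|\le K$, with $h$ set to zero outside $B'$. Constants may now depend on $K$ and on the bounds for $F_{\xi\xi}$.

Take $\chi\in C_0^\infty(\R^n)$ equal to $1$ on $B_{K+1}$. Take a smooth convex $\Theta$ with bounded Hessian, vanishing on $B_K$, and with $\Theta_{\xi\xi}\ge\mathbb I$ outside $B_{K+1}$. For $N$ large, $\tilde F=\chi(\xi)F+N\Theta(\xi)$ satisfies $C^{-1}\mathbb I\le\tilde F_{\xi\xi}\le C\,\mathbb I$. It also satisfies \eqref{pointwise} without the factor $g$, and $\diver\tilde F_\xi(x,Du)=0$.

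Let $x_0\in B''\Subset B'$, let $j$ be large and $B=B_{r_j/2}(x_0)$. Let $\bar F(\xi)$ be the average of $\tilde F(\cdot,\xi)$ on $B$, and let $v$ minimize $\int_B\bar F(Dv)\dx$ in $u+W^{1,2}_0(B)$. Testing both equations with $u-v$ and using \eqref{pointwise}, we get
\[
\Big(\frac1{|B|}\int_B|Du-Dv|^2\dx\Big)^{1/2}\le C\sum_{i\ge j}r_j^{-n/p}\|h_i\|_{L^p}\le C\bar\omega_j .
\]
Each derivative of $v$ solves a linear uniformly elliptic equation. By De Giorgi's theorem \cite{DG}, there is $\sigma>0$ such that the $L^2$ mean oscillation of $Dv$ on $2^{-k}B$ is at most $C2^{-k\sigma}$ times that on $B$. Let $\mathcal E_j$ be the supremum over $x_0\in B''$ of the $L^2$ mean oscillation of $Du$ on $B_{r_j/2}(x_0)$. For a fixed large $k$ we obtain $\mathcal E_{j+k}\le\frac12\mathcal E_j+C\bar\omega_j$, whence $\sum_j\mathcal E_j<\infty$. The averages of $Du$ on $B_{r_j/2}(x_0)$ therefore converge uniformly in $B''$, and $Du$ is continuous. This completes the proof of Theorem \ref{main}.\qed

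\section{The optimality}

The counterexample is built from blocks, each of which raises the slope of an affine solution on a smaller ball. The function $\phi$ is as in Theorem \ref{sharp}, and $x=(x_1,x')\in\R\times\R^{n-1}$.

\begin{lemma}\label{block}
There is a non decreasing $K:[1,\infty)\to[1,\infty)$ with the following property. If $t\ge1$, $0\le\varepsilon\le\frac12$ and $\delta=\varepsilon/K(t)$, there are $w\in C^\infty(\R^n)$ and $a\in C^1(\R^n)$ such that
\[
\diver\Big(a\,\phi'(t|Dw|)\frac{Dw}{|Dw|}\Big)=0,\qquad|Dw-e_1|\le\tfrac12,\qquad|Da|\le\varepsilon,
\]
with $(w,a)=(x_1,1)$ outside $B_{3/4}$ and $(w,a)=((1+\delta)x_1,1)$ in $B_{1/8}$.
\end{lemma}

\begin{proof}
In this proof $O(\delta)$ is locally uniform in $t$, and $\delta$ is made small by taking $K(t)$ large. Fix an even $\zeta\in C_0^\infty(-\frac12,\frac12)$ equal to $1$ on $[-\frac14,\frac14]$. Put $\sigma=\log\big(\phi'((1+\delta)t)/\phi'(t)\big)=O(\delta)$ and
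\[
\nu_0(x_1)=\phi'(t)e^{\sigma\zeta(x_1)},\qquad b(x_1)=-\frac{\sigma\zeta'(x_1)}{n-1},\qquad X=(1,b(x_1)x').
\]
Then $\diver(\nu_0X)=0$. Let $\Xi_s$ be the flow of $b$ on $\R$. It is odd, and it is the identity for $|x_1|\le\frac14$ and for $|x_1|\ge\frac12$. Since $\partial_s\Xi_s(x_1)=b(x_1)\Xi_s'(x_1)$, the gradient of $y(x)=\Xi_{|x'|^2/2}(x_1)$ is parallel to $X$. We define
\[
w=x_1+\zeta(|x'|)\big(y+\delta y\zeta(y)-x_1\big).
\]
This function is odd in $x_1$, and $\|w-x_1\|_{C^3}=O(\delta)$. It equals $x_1$ outside the cylinder $Z=\{|x_1|\le\frac12,\,|x'|\le\frac12\}\subset B_{3/4}$, and it equals $(1+\delta)x_1$ in $B_{1/8}$.

Let $Y=Dw/\partial_1w=(1,Y')$. Then $Y'$ is odd in $x_1$, is supported in $Z$, and $\|Y'\|_{C^2}=O(\delta)$. For $|x'|\le\frac14$ we have $Y=X$, because there $w$ is a function of $y$. Integrating along the flow lines of $Y$, which are graphs over the $x_1$ axis, we solve
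\[
Y\cdot D\log\nu=-\diver Y,\qquad\nu=\phi'(t)\ \text{ for }x_1\le-\tfrac12 .
\]
Thus $\diver(\nu Y)=0$ and $\|\log(\nu/\phi'(t))\|_{C^1}=O(\delta)$.

Each flow line is symmetric with respect to $\{x_1=0\}$, and $\diver Y$ is odd in $x_1$. Hence $\nu$ is even in $x_1$. The flow lines with $|x'|\ge\frac12$ are straight and $\nu$ is constant on them. So $\nu=\phi'(t)$ outside $Z$. For small $\delta$, the flow lines meeting $B_{1/8}$ stay in $\{|x'|<\frac14\}$. On them $\nu=\nu_0$ by uniqueness, and so $\nu=\phi'((1+\delta)t)$ in $B_{1/8}$.

We set $a=\nu|Y|/\phi'(t|Dw|)$. Then the vector field in the statement is $\nu Y$, and $a=1$ both outside $Z$ and in $B_{1/8}$. Finally $|Da|=O(\delta)$, which is at most $\varepsilon$ if $K(t)$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $\rho_j=8^{-j}$. Since $H$ is non increasing, $\sum_j\rho_jH(\rho_j)=\infty$. We can thus choose numbers $0\le\varepsilon_j\le\min\{\frac12,\rho_jH(\rho_j)\}$ with $\varepsilon_j\to0$ and $\sum_j\varepsilon_j=\infty$. Define
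\[
t_0=1,\qquad\delta_j=\varepsilon_j/K(t_j),\qquad t_{j+1}=(1+\delta_j)t_j .
\]
If $(t_j)$ were bounded, we would have $\sum_j\delta_j=\infty$, which is absurd. Hence $t_j\to\infty$. On the other hand $\log t_j=o(j)$, because $\delta_j\to0$.

Let $(w_j,a_j)$ be given by Lemma \ref{block} for $(t_j,\varepsilon_j)$. On $B_{\rho_j}\setminus B_{\rho_{j+1}}$ we set
\[
u(x)=t_j\rho_jw_j(x/\rho_j),\qquad a(x)=a_j(x/\rho_j).
\]
The pieces match, so that $u$ and $a$ are $C^1$ away from the origin. On the $j$-th annulus
\[
|a-1|\le\varepsilon_j,\qquad|Da|\le\varepsilon_j/\rho_j\le\min\{H(|x|),|x|^{-1}\},\qquad\tfrac12t_j\le|Du|\le\tfrac32t_j .
\]
Thus $a$, with $a(0)=1$, has the required properties. Moreover $u\in W^{1,q}(B_1)$ for every $q<\infty$, and $Du$ is essentially unbounded near the origin.

By the doubling condition, $\phi$ and $\phi'$ grow at most polynomially. So $u$ has finite energy, and $V=a\phi'(|Du|)Du/|Du|$ belongs to every $L^q(B_1)$. The field $V$ is divergence free in $B_1\setminus\{0\}$, and hence in $B_1$, since a point is removable for $q>\frac n{n-1}$.

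Let $u+\varphi$ be a competitor with finite energy, with $\varphi$ compactly supported. By the doubling condition, $D\varphi$ lies in the Orlicz space $L^\phi$ and its mollifications converge in that space. Also $V\in L^{\phi^*}$, because the conjugate function satisfies $\phi^*(\phi'(t))\le t\phi'(t)$. Therefore $\int V\cdot D\varphi\dx=0$, and by convexity $u$ is a local minimizer.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Assumption \eqref{EPass} implies (H1)--(H3) with $g=g_1$, as well as the boundedness of $F_{\xi\xi}$. For a ball $B\Subset\Omega$ let $E_k=B\cap\{h>2^k\}$. By H\"older's inequality,
\[
\sum_{k\ge1}2^k|E_k|^{1/n}\le\Big(\sum_{k\ge1}2^{kn}k^{\alpha n}|E_k|\Big)^{\frac1n}\Big(\sum_{k\ge1}k^{-\frac{\alpha n}{n-1}}\Big)^{\frac{n-1}n}.
\]
Hence \eqref{zygmund} with $\alpha>1-\frac1n$ gives $h\in L^{n,1}_\loc(\Omega)$, and Theorem \ref{main} applies.

For the second assertion we use Theorem \ref{sharp} with $\phi(t)=t\log(1+t)$ and
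\[
H(r)=\frac1{r\,\tau\log\tau},\qquad\tau=\log\frac{e^3}r .
\]
This function is decreasing and is not integrable on $(0,1)$. The resulting integrand satisfies \eqref{EPass} with $h=2H(|x|)$, and
\[
\int_{B_1}h^n\log^{n-1}(1+h)\dx\le C\int_3^\infty\frac{\mathrm d\tau}{\tau\log^n\tau}<\infty .\qedhere
\]
\end{proof}

\end{document}
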